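\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\out}{\mathsf{out}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\size}{\mathsf{e}}
\newcommand{\MS}{\mathsf{MS}}

\begin{document}

\title{Constant sensitivity of string attractors and macro schemes\\ to all finite-state transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\emph{String attractors} [Kempa and Prezza 2018] and \emph{bidirectional macro schemes} [Storer and Szymanski 1982] are the two standard benchmarks for dictionary compression. Their minimum sizes $\gamma$ and $b$ are, up to constant factors, lower bounds on the sizes of LZ77, grammars, the run-length BWT and the CDAWG. The sensitivity of such measures has so far been analyzed one operation at a time. We treat all finite-state operations at once. Let $T'$ be produced from $T$ by a deterministic two-way transducer with $q$ states, whose work may be interrupted arbitrarily $k$ times. We prove that $\gamma(T') \in O(q(\gamma(T)+k))$ and $b(T') \in O(q^2 b(T)+qk)$, and that $b(T') \in O(q(b(T)+k))$ if the transducer is one-way. The linear dependence on $q$ is optimal. Hence $\gamma$ and $b$ have constant sensitivity to every regular (that is, MSO-definable) string function. This fails for LZ77, the run-length BWT, the CDAWG, and even the substring complexity $\delta$.
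\end{abstract}

\section{Introduction}

A \emph{repetitiveness measure} assigns to a string a number that is small when the string consists mostly of copies of its own parts. Such measures describe the space used by compressors and compressed indexes for genome collections and versioned documents~\cite{Navarro21}. Two of them play a special role. The size $b$ of a smallest \emph{bidirectional macro scheme}~\cite{StorerS82} is the best that can be achieved by replacing substrings with pointers. The size $\gamma$ of a smallest \emph{string attractor}~\cite{KempaP18} is the least number of positions that meet an occurrence of every substring. We have $\delta \le \gamma \in O(b)$, where $\delta$ is the substring complexity~\cite{KociumakaNP23}. In turn, $b$ is at most a constant times each of the LZ77 size $z$, the smallest grammar size, the number $r$ of BWT runs, and the size $\size$ of the compact directed acyclic word graph (CDAWG)~\cite{Navarro21}.

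The \emph{sensitivity} of a measure, introduced by Akagi et al.~\cite{AkagiFI23}, is the largest factor by which an operation on the string can increase it. For one character edit, they obtained constant bounds for $\delta$, $b$ and $z$, and the bound $O(\log n)$ for $\gamma$, where $n$ is the length of the string. Hamai, Fujimaru and Inenaga~\cite{HamaiFI25} obtained a constant bound for the CDAWG. For LZ77 the effect of $k$ edits is also understood~\cite{BathieHLZ26,Inenaga26}.

Behind these results is the question of whether a measure describes the data, or only the way in which the data happen to be written. A single edit is a weak test for this. Texts are routinely changed \emph{everywhere}: lines are wrapped, character encodings are converted, markup is stripped, the fields of every record are reordered, and DNA is reverse-complemented or translated into amino acids. Some global operations have been studied individually, often with a negative outcome. For instance, reversal can increase $r$~\cite{GiulianiILPST21} and $z$~\cite{ShibataF26} by a factor of $\Omega(\log n)$. Morphisms have been studied for attractors~\cite{RestivoRS22} and for BWT runs~\cite{FiciRSU23}.

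All the global operations just listed are \emph{regular functions}. These are the functions computed by deterministic two-way finite-state transducers, or equivalently the string transductions definable in monadic second-order logic (MSO)~\cite{EngelfrietH01}. Berth\'e et al.~\cite{BertheGKPV26} study which structural properties of infinite words survive a transducer, and Lohrey~\cite{Lohrey26} evaluates such functions on grammar-compressed input. For $\gamma$ and $b$, however, the only general bounds that we know of pass through grammars, and they lose a polylogarithmic factor in $n$.

In this paper we remove the dependence on $n$. We show that \emph{$\gamma$ and $b$ have constant sensitivity to every regular function}, and that $k$ further edits or block operations cost only an additive $O(k)$. The constants depend only on the number of states. For $\gamma$ the dependence is linear, which is optimal. Table~\ref{tab:summary} compares the measures. In particular, $\delta$ does not have this property, although it is very stable under edits.

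\begin{table}[t]
\centering
\caption{Multiplicative sensitivity to a fixed regular function. Upper bounds hold for every such function, and each lower bound is attained by the function shown.}
\label{tab:summary}
\smallskip
\begin{tabular}{|l|l|l|} \hline
Measure & Sensitivity & Reference \\ \hline
substring complexity $\delta$ & $\Omega(\log n/\log\log n)$ (erasing a letter) & Proposition~\ref{prop:others} \\
string attractor $\gamma$ & $O(1)$ & Theorem~\ref{thm:main} \\
macro scheme $b$ & $O(1)$ & Theorem~\ref{thm:main} \\
LZ77 $z$ & $\Omega(\log n)$ (reversal) & \cite{ShibataF26} \\
BWT runs $r$ & $\Omega(\log n)$ (reversal) & \cite{GiulianiILPST21} \\
CDAWG $\size$ & $\Omega(n/\log n)$ ($T \mapsto \mathtt{a}^{|T|}\mathtt{b}$) & Proposition~\ref{prop:others} \\ \hline
\end{tabular}
\end{table}

The difficulty is that a transducer can treat two occurrences of a substring differently. An attractor position, or the source of a pointer, may lie in an occurrence that is processed in the wrong state. We therefore consider the computations from all configurations simultaneously. These computations merge, so one configuration can have unboundedly many histories. (Merging is also the obstacle to making transducers reversible~\cite{DartoisFJL17}.) Our main step shows that a number of histories proportional to $\gamma$ or $b$ suffices. It describes the output in terms of auxiliary strings, which a separate step then eliminates.

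\section{Preliminaries}

\subsection{Strings}

For a string $T$ of length $n$ and an interval $I=[i,j] \subseteq [1,n]$, we write $T[I]$ or $T[i..j]$ for $T[i]\cdots T[j]$. The empty string is denoted by $\varepsilon$. Alphabets are arbitrary, and none of our upper bounds depends on their size. Substrings, and strings to which a measure is applied, are non-empty. If $d_\ell(T)$ is the number of distinct substrings of $T$ of length $\ell$, then $\delta(T)=\max_\ell d_\ell(T)/\ell$.

\subsection{Attractors and macro schemes}

A \emph{pointed string} is a pair $(W,x)$ with $1 \le x \le |W|$. It \emph{hits} a string $X$ if $X=W[i..j]$ for some $i \le x \le j$. A set $\Gamma \subseteq [1,n]$ is an \emph{attractor} of $T$ if every substring of $T$ is hit by $(T,p)$ for some $p \in \Gamma$. The minimum size of an attractor is $\gamma(T)$.

A \emph{macro scheme} of $T$ partitions $[1,n]$ into intervals called \emph{phrases}. An \emph{explicit} phrase is a single position whose character is stored. A \emph{copy} phrase $I$ has a \emph{source} $I+d$ with $T[I+d]=T[I]$, and we put $\varphi(i)=i+d$ for $i \in I$. It is required that iterating $\varphi$ from any position leads to an explicit position. The minimum number of phrases is $b(T)$.

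\subsection{Transducers}

A \emph{transducer} $M$ has a set $Q$ of $q$ states and a partial transition function. Given a state and the character under the head, this function returns a new state, a head move in $\{-1,0,+1\}$, and an output that is one character or $\varepsilon$. We call $M$ \emph{one-way} if every move is $+1$.

The \emph{configuration graph} $G$ of $M$ on $T$ has the node set $[1,n]\times Q$. The node $(i,s)$ lies \emph{over} position $i$ and has the \emph{label} $(s,T[i])$. Suppose that the transition for this label is $(s',d,c)$. Then the node \emph{prints} $c$, and it has an edge to $(i+d,s')$ provided that $i+d \in [1,n]$. A node without a transition prints $\varepsilon$. Thus every node has out-degree at most one, and an edge changes the position by at most one.

A \emph{walk} in $G$ may repeat nodes, while a \emph{path} may not. For a walk $\pi$, let $\out(\pi)$ be the string printed by its nodes. The positions visited by $\pi$ form an interval $\ext(\pi)$. If $\ext(\pi) \subseteq I$ and $T[I+d]=T[I]$, then shifting all positions of a path $\pi$ by $d$ gives a path with the same labels. We call it a \emph{copy} of $\pi$.

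\begin{definition} \label{def:image}
A string $T'$ is an \emph{$(M,k)$-image} of $T$ if it is a concatenation of at most $k$ \emph{pieces}, each of which is a single character or the output of a path of $G$.
\end{definition}

In other words, between two pieces an adversary may move the head anywhere, change the state, or write a character.

\begin{example} \label{ex:images}
Let $M$ be the one-state transducer that copies its input. A string obtained from $T$ by $k$ character edits is an $(M,2k+1)$-image of $T$. A concatenation of any $k$ substrings of $T$ is an $(M,k)$-image.

Now let $f$ be a regular function. By definition, $f$ is computed by a deterministic two-way transducer that reads ${\vdash}T{\dashv}$ and may print a string of bounded length in each step. With additional states and stationary moves, it becomes a transducer $M$ in our sense. A halting computation never repeats a configuration, so $f(T)$ is an $(M,1)$-image of ${\vdash}T{\dashv}$. The two end markers increase $\gamma$ and $b$ by at most two.
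\end{example}

\subsection{Sensitivity to transducers and our results}

The multiplicative sensitivity of a measure $m$ to a function $f$ is
\[
  \MS_f(m,n)=\max_{|T|=n} m(f(T))/m(T),
\]
where $T$ ranges over the strings for which $f(T)$ is defined and non-empty. Our main result is as follows.

\begin{theorem} \label{thm:main}
Let $M$ be a transducer with $q$ states, and let $T'$ be an $(M,k)$-image of $T$. Then
\begin{enumerate}
\item[(i)] $\gamma(T') \le 24q(\gamma(T)+k)$;
\item[(ii)] $b(T') \le 128q^2 b(T)+17qk$;
\item[(iii)] $b(T') \le 24q(b(T)+k)$ if $M$ is one-way.
\end{enumerate}
\end{theorem}

\begin{corollary} \label{cor:regular}
Let $f$ be a regular function and $m \in \{\gamma,b\}$. Then $\MS_f(m,n) \in O(1)$. More generally, if $T'$ arises from $T$ by at most $k$ edits, one application of $f$, and at most $k$ further edits, then $m(T') \in O(m(T)+k)$. If $f$ is injective and its inverse is also regular, then $m(f(T)) \in \Theta(m(T))$. All constants depend only on $f$.
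\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to each stage, using Example~\ref{ex:images}. For the last claim, apply it also to $f^{-1}$.
\end{proof}

Section~\ref{sec:aux} provides two tools for eliminating auxiliary strings. We prove part (i) in Section~\ref{sec:gamma}, and parts (ii) and (iii) in Section~\ref{sec:b}. Section~\ref{sec:lower} contains the lower bounds.

\section{Eliminating auxiliary strings}
\label{sec:aux}

An attractor of $S$ must consist of positions of $S$, and a macro scheme of $S$ must point into $S$. The restriction is real: a prefix can need a larger attractor than the whole string~\cite{MantaciRRRS21}. We need to know that it costs only a constant factor.

\subsection{Attractors}

\begin{lemma} \label{lem:pointed}
If every substring of $S$ is hit by one of $m$ pointed strings, then $\gamma(S) \le 2m+1$.
\end{lemma}

\begin{proof}
Let the pointed strings be $(W_h,x_h)$ for $1 \le h \le m$. Let $R_h$ be the suffix of $W_h$ that follows position $x_h$, and let $R_0=S$. A \emph{tile} is a tuple $\tau=(Y,t,a,h)$, where $Y$ is a substring of $S$, $1 \le t \le |Y|$, $0 \le a \le m$ and $1 \le h \le m$, such that
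\begin{itemize}
\item $Y$ is a prefix of $R_a$, and
\item $Y$ occurs in $W_h$ with its $t$th character at position $x_h$.
\end{itemize}
The tile \emph{covers} the strings $Y[i..j]$ with $i \le t \le j$. The components of tiles $\tau'$ and $\tau''$ are written with the corresponding primes.

Every substring $X$ of $S$ is covered by some tile. Indeed, start with a prefix $Y$ of $R_0$ that ends with $X$. Some $(W_h,x_h)$ hits $Y$, say at its $t$th character. If this character lies in the suffix $X$, we have the required tile. Otherwise we delete the first $t$ characters of $Y$. What remains is a prefix of $R_h$ that ends with $X$, and we repeat.

Among the sets of tiles that cover all substrings of $S$, fix one that minimizes the sum of the lengths $|Y|$. Any two distinct tiles $\tau,\tau'$ of this set satisfy the following.

\medskip
\noindent\textbf{(a) If $a=a'$ and $|Y| \le |Y'|$, then $|Y|<t'$.}
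Here $Y$ is a prefix of $Y'$. Suppose that $t' \le |Y|$. Then $\tau'$ covers every $Y[i..j]$ with $i \le t' \le j$. If $t=t'$, we can drop $\tau$. If $t<t'$, we can replace $\tau$ by $(Y[1..t'-1],t,a,h)$. If $t>t'$, we can replace it by $(Y[t'+1..|Y|],t-t',h',h)$, which is a tile because $Y'[t'+1..|Y'|]$ is a prefix of $R_{h'}$. Each case contradicts minimality.

\medskip
\noindent\textbf{(b) If $h=h'$ and $t \le t'$, then $|Y|-t>|Y'|-t'$.}
Otherwise the occurrence of $Y$ around $x_h$ lies within that of $Y'$, and we can drop $\tau$.

\medskip
By (a), the tiles with a given value of $a$ are strictly ordered by $|Y|$. By (b), the tiles with a given value of $h$ are strictly ordered by $t$. For a tile $\tau$, let $\tau'$ be its successor in the first order, and let $\nxt(\tau)=\tau''$ be the successor of $\tau'$ in the second order. The partial map $\nxt$ is injective, and it is undefined for at most $(m+1)+m$ tiles. It has no cycles, since $|Y|<t'<t'' \le |Y''|$. Hence it partitions the tiles into at most $2m+1$ chains.

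Assign each substring of $S$ to a covering tile with the smallest value of $t$. Let $\tau,\tau',\tau''$ be as above, and let $X=Y''[i..j]$ with $i \le t'' \le j$ be assigned to $\tau''$. Then $i \le t''-t'$, for otherwise (b) would show that $\tau'$ covers $X$. So $[i,j]$ contains the interval $[t''-t'+1,t'']$, on which $Y''$ reads $Y'[1..t']$. By (a), this string begins with $Y$. We have thus found one occurrence of $Y$ in $Y''$ that lies within an occurrence of every string assigned to $\tau''$.

Consider a chain $\tau_1,\dots,\tau_\ell$, and choose an occurrence of $Y_\ell$ in $S$. The previous paragraph gives nested occurrences of $Y_1,\dots,Y_\ell$ in $S$. Select the position of $Y_1[t_1]$. It lies in an occurrence of every string assigned to $\tau_1$. For $j>1$ it lies in the chosen occurrence of $Y_{j-1}$, and hence in an occurrence of every string assigned to $\tau_j$. One position per chain therefore gives an attractor.
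\end{proof}

\subsection{Macro schemes}

Shibata and Bannai~\cite{ShibataB26} proved that undirected substring equations can be turned into a macro scheme at the cost of a factor of four. The next lemma is a statement of the same kind for pointers that leave the string. Its proof combines Euler tours of trees with the classical first-return argument for interval exchanges~\cite{Keane75}.

\begin{lemma} \label{lem:bsub}
If $S$ is a substring of $W$, then $b(S) \le 4b(W)+1$.
\end{lemma}

\begin{proof}
Take a smallest macro scheme of $W$, with $m$ copy phrases and $g \ge 1$ explicit phrases. The edges $\{i,\varphi(i)\}$ form a forest with $g$ trees. Let $B_0$ be an interval with $W[B_0]=S$. The \emph{bases} are $B_0$, the $m$ copy phrases and their $m$ sources. We regard them as $2m+1$ distinct objects and fix a cyclic order on them.

A \emph{dart} is a pair $(B,x)$ of a base $B$ and a position $x \in B$. Let $\alpha$ exchange each dart of a copy phrase with the corresponding dart of its source, and fix the darts of $B_0$. Let $\beta(B,x)=(B',x)$, where $B'$ is the next base in the cyclic order that contains $x$ (possibly $B$ itself). The darts at one position form one cycle of $\beta$, and $\alpha$ consists of one transposition for each edge of the forest. Multiplying by a transposition that joins two different cycles merges them. Therefore the darts of each tree form a single cycle of $\beta\circ\alpha$.

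For $x \in B_0$, iterate $\beta\circ\alpha$ from $(B_0,x)$ until the base is $B_0$ again, and let $\psi(x)$ be the position reached. Then $\psi$ is a permutation of $B_0$ with at most $g$ cycles, and $W[\psi(x)]=W[x]$.

Call a dart $(B,x)$ \emph{split} if $x+1 \in B$ and $\beta$ sends $(B,x)$ and $(B,x+1)$ to different bases. In this case, the first base $B'$ after $B$ that meets $\{x,x+1\}$ contains only one of the two positions, so $B'$ has an end between them. This end determines the dart, since $B$ is the last base before $B'$ that contains both positions. Hence there are at most $4m+2$ split darts.

Let $x,x+1 \in B_0$, and follow the two excursions that define $\psi(x)$ and $\psi(x+1)$. They stay at adjacent positions of a common base until the first one applies $\beta$ to a split dart. If this does not happen, then $\psi(x+1)=\psi(x)+1$. Different excursions apply $\beta$ to different darts. Thus $B_0$ is divided into at most $4m+3$ intervals on which $\psi$ is a shift.

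Use these intervals as copy phrases with pointers $\psi$, and make one position of each cycle of $\psi$ explicit. This is a macro scheme of $S$ with at most $4m+3+2g \le 4b(W)+1$ phrases.
\end{proof}

\section{Upper bound for string attractors}
\label{sec:gamma}

In this section we prove Theorem~\ref{thm:main}(i). Let $\Gamma$ consist of a smallest attractor of $T$ together with the starting positions of the paths that print the pieces of $T'$. Then $\Gamma$ is an attractor and $|\Gamma| \le \gamma(T)+k$.

\subsection{A small family of walks}

Let $B=\{p-1,p,p+1 \mid p \in \Gamma\}\cap[1,n]$. Let $H$ be the subgraph of $G$ induced by the nodes that are reachable from nodes over $B$, including those nodes themselves.

\begin{definition}
A node of $H$ is \emph{special} if it lies over $B$, or if its successor has at least two predecessors in $H$.
\end{definition}

\begin{lemma} \label{lem:special}
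There are at most $9q|\Gamma|$ special nodes.
\end{lemma}

\begin{proof}
At most $3q|\Gamma|$ nodes lie over $B$, and they include all nodes of in-degree zero in $H$. The graph $H$ has no more edges than nodes. Hence the sum of $(\text{in-degree}-1)$ over the nodes of positive in-degree is at most $3q|\Gamma|$. It follows that at most $6q|\Gamma|$ edges enter nodes of in-degree at least two.
\end{proof}

A \emph{pointed walk} is a walk with one distinguished occurrence of a node $v$, its \emph{point}. It \emph{contains} a path $u$ if $u$ is a contiguous part of the walk that includes the point.

\begin{definition} \label{def:family}
The family $\mathcal{W}$ consists of the following pointed walks. After its point $v$, each of them follows the edges of $G$ for $qn$ steps or until it stops. The part up to $v$ is chosen as follows.
\begin{itemize}
\item For each special node $v$, the walk $\omega(v)$ is obtained by going backwards from $v$, for at most $qn$ steps, as long as the current node has exactly one predecessor in $H$.
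\item For each node $v$ over a position $p \in \Gamma$, consider the paths that end at $v$ and whose other nodes lie strictly to the left of $p$. The walk $\omega_L(v)$ begins with such a path whose first node is as far to the left as possible. The walk $\omega_R(v)$ is defined symmetrically.
\end{itemize}
\end{definition}

By Lemma~\ref{lem:special}, $|\mathcal{W}| \le 11q|\Gamma|$. Since $M$ is deterministic, a path through $v$ automatically agrees with these walks after $v$. Only its part before $v$ has to be checked.

\subsection{Correspondence between paths and $\mathcal{W}$}

\begin{lemma} \label{lem:inH}
If a path $u$ of $H$ has a special node, then a walk of $\mathcal{W}$ contains $u$.
\end{lemma}

\begin{proof}
Let $v$ be the first special node of $u$. Each earlier node of $u$ is the only predecessor in $H$ of the node that follows it. Hence $\omega(v)$ contains $u$.
\end{proof}

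The next lemma is the core of the proof. It uses two copies of a path. One copy crosses an attractor position, and the other certifies that $\mathcal{W}$ has chosen the right history there.

\begin{lemma} \label{lem:core}
Let $\rho$ be a path that starts over $\Gamma$, and let $u$ be a subpath of $\rho$. Then a walk of $\mathcal{W}$ contains a copy of $u$.
\end{lemma}

\begin{proof}
The path $\rho$ lies in $H$. By Lemma~\ref{lem:inH}, we may assume that $u$ visits no position of $\Gamma$.

Call a path $\pi$ \emph{anchored} if it starts over an end of the interval $\ext(\pi)$ and some copy of $\pi$ starts over $B$. Let $\pi$ be the shortest anchored subpath of $\rho$ that has $u$ as a suffix. Such a subpath exists. Indeed, start at the last node over $\Gamma$ that precedes $u$ in $\rho$. All later nodes up to the end of $u$ avoid its position, so they lie on one side of it.

Let $\pi'$ be a copy of $\pi$ that starts over $B$; it lies in $H$. Since $\Gamma$ is an attractor, some occurrence of $T[\ext(\pi)]$ contains a position $p \in \Gamma$. So $\pi$ also has a copy $\pi''$ that visits $p$. Let $u'$ and $u''$ be the suffixes of $\pi'$ and $\pi''$ that correspond to $u$.

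The path $u''$ visits $p$. Otherwise, the part of $\pi''$ after its last visit to $p$ would contain $u''$, start over $p-1$ or $p+1$, and stay on that side of $p$. The corresponding part of $\pi$ would be anchored and shorter than $\pi$.

Let $v$ be the first node of $\pi''$ over $p$. We distinguish three cases.

\medskip
\noindent\textbf{Case (a): $u'$ has a special node.}
Then Lemma~\ref{lem:inH} applies to $u'$.

\medskip
\noindent\textbf{Case (b): $v$ precedes $u''$ or is its first node.}
Then $u''$ lies in $H$ and has a node over $p$, so Lemma~\ref{lem:inH} applies to $u''$.

\medskip
\noindent\textbf{Case (c): neither of the above holds.}
Then $v$ is a node of $u''$ other than the first. By symmetry, assume that $\pi''$ starts over the left end $\ell$ of $\ext(\pi'')$. All nodes of $\pi''$ before $v$ lie over $[\ell,p-1]$. By Definition~\ref{def:family}, the walk $\omega_L(v)$ therefore starts over a position that is at most $\ell$.

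Let $\mu$ be the part of $\omega_L(v)$ that ends at the point and begins at the last visit to $\ell$ before the point. Then $\ext(\mu)=[\ell,p] \subseteq \ext(\pi'')$. The shift that takes $\pi''$ to $\pi'$ thus takes $\mu$ to a copy $\mu'$. This copy starts over the same position as $\pi'$, which is in $B$. In particular, $\mu'$ lies in $H$.

Let $w$ be the prefix of $u''$ that ends at $v$, and compare $w$ with $\mu$ backwards from $v$. If $\mu$ were a suffix of $w$, then $u'$ would contain the first node of $\mu'$, which is special. If $w$ and $\mu$ entered a common node from different predecessors, then so would $u'$ and $\mu'$. Both lie in $H$, so the predecessor on $u'$ would be special. As $u'$ has no special node, $w$ must be a suffix of $\mu$. Hence $\omega_L(v)$ contains $u''$.
\end{proof}

\subsection{Upper bound for $\gamma(T')$}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
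For each walk $\omega \in \mathcal{W}$, form the pointed string $(\out(\omega),x)$, where $x$ is the position of the last character printed at or before the point of $\omega$. Discard $\omega$ if there is no such character. Add the pointed strings $(T',x)$, where $x$ ranges over the first positions of the non-empty pieces of $T'$.

Let $X$ be a substring of $T'$ that none of the added pointed strings hits. Then $X$ lies within a piece $\out(\rho)$, so $X=\out(u)$ for a subpath $u$ of $\rho$ whose first node prints a character. By Lemma~\ref{lem:core}, some $\omega \in \mathcal{W}$ contains a copy of $u$. This copy begins at or before the point and ends at or after it. It therefore includes the node that prints the distinguished character of $\out(\omega)$, and $X$ is hit.

By Lemma~\ref{lem:pointed},
\[
  \gamma(T') \le 2\bigl(11q(\gamma(T)+k)+k\bigr)+1 \le 24q(\gamma(T)+k). \qedhere
\]
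\end{proof}

\section{Upper bound for macro schemes}
\label{sec:b}

In this section we prove parts (ii) and (iii) of Theorem~\ref{thm:main}. Fix a smallest macro scheme of $T$, and write $b=b(T)$. For a node $v=(i,s)$ over a copy phrase, let $\varphi(v)=(\varphi(i),s)$. This map preserves labels, and iterating it leads to a node over an explicit position. So $\varphi$ acts as a macro scheme for the graph $G$. To obtain a macro scheme for a string, we cut $G$ into paths in a way that $\varphi$ almost preserves.

\subsection{From strands to macro schemes}

\begin{definition}
A \emph{selection} is a set of edges of $G$ that partitions the nodes into paths, called \emph{strands}. A strand may be a single node. A node $v$ is \emph{exceptional} if
\begin{itemize}
\item it lies over the first or the last position of a phrase, or
\item it lies strictly inside a phrase and is entered by a selected edge $(u,v)$ such that $(\varphi(u),\varphi(v))$ is not selected.
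\end{itemize}
\end{definition}

The number of strands may be of order $qn$, but the next lemma shows that this does not matter.

\begin{lemma} \label{lem:strands}
Suppose that a selection has at most $E$ exceptional nodes, and that every path of $G$ has fewer than $\kappa$ unselected edges. Then $b(T') \le 4(2E+\kappa k)+1$.
\end{lemma}

\begin{proof}
A \emph{segment} is a subpath of a strand. It is \emph{movable} if its first node lies over a copy phrase and none of its other nodes is exceptional. A movable segment lies over one copy phrase, and $\varphi$ maps it to a segment with the same labels.

A strand is \emph{marked} if it has an exceptional node. Nodes over explicit positions are exceptional, so every segment of an unmarked strand is movable. Applying $\varphi$ repeatedly to such a segment must therefore lead to a segment of a marked strand.

Let $W$ be the concatenation of the label sequences of the marked strands. We have just seen that the label sequence of every segment occurs in $W$. Cut the marked strands in front of each exceptional node. As there are at most $E$ marked strands, this yields at most $2E$ segments. Each of them is movable or is a single node over an explicit position. Make the latter explicit phrases of $W$. As the source of a movable segment $\sigma$, take the first of $\varphi(\sigma),\varphi^2(\sigma),\dots$ that lies in a marked strand. Every pointer then sends a node $v$ to $\varphi^j(v)$ for some $j \ge 1$, so there are no cycles. This is a macro scheme of $W$.

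Replace every label of $W$ by what it prints, and call the result $W'$. Each label becomes one character or is erased, and pointers preserve labels. After dropping the empty phrases, we obtain a macro scheme of $W'$ with at most $2E$ phrases.

Every path of $G$ consists of at most $\kappa$ segments. Thus each piece of $T'$ is a single character or a concatenation of at most $\kappa$ substrings of $W'$. It follows that $b(W'T') \le 2E+\kappa k$, and Lemma~\ref{lem:bsub} completes the proof.
\end{proof}

\subsection{A selection for two-way transducers}

Fix an order on $Q$. The cycles of $G$ are disjoint. From each cycle, delete the edge that leaves its lexicographically smallest node $(i,s)$. What remains is a forest, in which the children of a node are its predecessors.

Let $\rank(v)$ be the Strahler number of $v$ in this forest. That is, a leaf has rank $1$. If the largest rank among the children of $v$ is $j$, then $\rank(v)=j$ when exactly one child has rank $j$, and $\rank(v)=j+1$ otherwise. We select the edges of the forest whose two ends have equal rank. Each node is entered by at most one such edge, so this is a selection.

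The following lemma is a form of the well-known relation between Strahler numbers and pathwidth; see~\cite{EsparzaLS14}.

\begin{lemma} \label{lem:rank}
All ranks are at most $2q$, and every path of $G$ has fewer than $4q$ unselected edges.
\end{lemma}

\begin{proof}
We show by induction on $j$ that a subtree whose root has rank at least $2j-1$ has $j$ nodes over a common position. This is clear for $j=1$.

Let $F$ be a subtree whose root has rank at least $2j+1$. It contains two disjoint subtrees of rank at least $2j$, and hence four disjoint subtrees of rank at least $2j-1$. Take three of them, $F_1,F_2,F_3$, with $j$ nodes over the positions $x_1 \le x_2 \le x_3$, respectively. The tree $F \setminus F_2$ is connected and contains $F_1$ and $F_3$, so it has a node over $x_2$. Thus $F$ has $j+1$ nodes over $x_2$.

Only $q$ nodes lie over any position, so all ranks are at most $2q$. The rank never decreases along an edge of the forest, and it increases along every unselected one. A path of $G$ uses at most one deleted edge, because it cannot leave a cycle. Hence it has at most $2(2q-1)+1$ unselected edges.
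\end{proof}

\begin{lemma} \label{lem:exceptional}
This selection has at most $16q^2b$ exceptional nodes.
\end{lemma}

\begin{proof}
An explicit phrase contributes $q$ nodes. Let $I$ be a copy phrase. The map $\varphi$ is an isomorphism from the subgraph over $I$ to the subgraph over the source of $I$. From each of the at most $2q$ nodes over the two ends of $I$, follow the longest path that stays over $I$. We call these the \emph{entry paths}.

Suppose that a node $v$ over $I$ is on no entry path. Let $A$ be the set of nodes from which $v$ is reachable in $G$, including $v$. All nodes of $A$ lie strictly inside $I$, since a walk that comes from elsewhere passes an end of $I$. For the same reason, the nodes from which $\varphi(v)$ is reachable lie strictly inside the source, and they form the set $\varphi(A)$. A cycle that meets $A$ lies entirely in $A$, and likewise for $\varphi(A)$. Hence the deleted edges, the ranks and the selected edges within $A$ correspond to those within $\varphi(A)$. So $v$ is not exceptional.

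Now let $(u,v)$ be an edge of an entry path, with $v$ strictly inside $I$. If both $(u,v)$ and $(\varphi(u),\varphi(v))$ are selected, then $v$ is not exceptional, because no other selected edge enters $v$. By Lemma~\ref{lem:rank}, applied to the entry path and to its copy, this condition fails for at most $2(4q-1)$ edges of the path.

Therefore at most $2q+2q\cdot 2(4q-1) \le 16q^2$ nodes over $I$ are exceptional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By Lemmas~\ref{lem:rank} and~\ref{lem:exceptional}, we can apply Lemma~\ref{lem:strands} with $E=16q^2b$ and $\kappa=4q$. This gives $b(T') \le 128q^2b+16qk+1 \le 128q^2b+17qk$.
\end{proof}

\subsection{A selection for one-way transducers}

For one-way transducers we save a factor of $q$ by letting the oldest computation survive each merge.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
The graph $G$ is acyclic. The \emph{origin} of a node $v$ is the smallest position of a node from which $v$ is reachable. At each node that has predecessors, select the edge from the predecessor with the smallest origin, breaking ties by a fixed order on $Q$.

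For a position $\ell$, call a node \emph{$\ell$-old} if it lies over $\ell$ or is reachable from a node over $\ell$. An \emph{$\ell$-merge} is a node with at least two $\ell$-old predecessors. There are $q$ $\ell$-old nodes over $\ell$. Their number per position never grows as we move to the right, and it drops with each $\ell$-merge. Hence there are at most $q-1$ $\ell$-merges.

Consider a path that starts over $\ell$. If its edge $(u,v)$ is not selected, then the selected predecessor of $v$ is also $\ell$-old, so $v$ is an $\ell$-merge. We can therefore take $\kappa=q$.

Next, let $v$ lie strictly inside a phrase that begins at $\ell$. A predecessor $u$ of $v$ is $\ell$-old if and only if $\varphi(u)$ is $\varphi(\ell)$-old. If exactly one predecessor $u$ is $\ell$-old, then both $(u,v)$ and $(\varphi(u),\varphi(v))$ are selected. If none is, then the origins of all predecessors lie inside the phrase and are shifted by $\varphi$, so the selected edges again correspond. Thus $v$ can be exceptional only if it is an $\ell$-merge. Counting also the nodes over the ends of the phrases, we can take $E=3qb$.

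Lemma~\ref{lem:strands} now gives $b(T') \le 24qb+4qk+1 \le 24q(b+k)$.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

We first show that the factor $q$ in front of $\gamma(T)$ and $b(T)$ in parts (i) and (iii) is necessary.

\begin{proposition} \label{prop:tight}
For all $q,g \ge 1$, there are a string $T$ with $\gamma(T)=g$ and $b(T) \le 2g$, a one-way transducer $M$ with $q$ states, and an $(M,1)$-image $T'$ of $T$ with $\gamma(T') = b(T') = qg$.
\end{proposition}

\begin{proof}
Let $T=a_1^q a_2^q \cdots a_g^q$ with distinct characters $a_i$. The first positions of the $g$ blocks form a smallest attractor, and each block needs at most two phrases. Let $M$ count positions modulo $q$ and print the pair of its state and the current character. The output consists of $qg$ distinct characters.
\end{proof}

Next we show that Corollary~\ref{cor:regular} does not extend to $\delta$ or to the CDAWG, although both have constant sensitivity to a single edit.

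\begin{proposition} \label{prop:others}
There are regular functions $f_1$ and $f_2$ on fixed alphabets such that, for infinitely many $n$, $\MS_{f_1}(\delta,n) \in \Omega(\log n/\log\log n)$ and $\MS_{f_2}(\size,n) \in \Omega(n/\log n)$.
\end{proposition}

\begin{proof}
Let $X$ be a binary de Bruijn string of order $t$, whose length is $h=2^t+t-1$. With a third character $\mathtt{c}$, let
\[
  T=X[1]\,\mathtt{c}^{2}\,X[2]\,\mathtt{c}^{4}\cdots X[h]\,\mathtt{c}^{2^h}.
\]
At most $2\ell+1$ strings of length $\ell$ have fewer than two characters other than $\mathtt{c}$. An occurrence of any other substring of length $\ell$ contains $X[j]\,\mathtt{c}^{2^j}X[j+1]$ for some $j$ with $2^j<\ell$. It therefore starts no later than position $j+2^j-2<2\ell$. Hence $d_\ell(T) \le 4\ell+1$ and $\delta(T) \le 5$. Let $f_1$ erase every $\mathtt{c}$. Then $\delta(f_1(T))=\delta(X) \ge 2^t/t$, while $\log n \in \Theta(2^t)$.

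Let $f_2(T)=\mathtt{a}^{|T|}\mathtt{b}$. A Fibonacci word $T$ of length $n$ has $\size(T) \in O(\log n)$~\cite{Rytter06}. In $f_2(T)$, each $\mathtt{a}^j$ with $1 \le j<n$ is a maximal repeat and thus a node of the CDAWG. So $\size(f_2(T)) \in \Omega(n)$.
\end{proof}

Finally, the restriction to finite-state machines is essential. A two-way transducer that may also keep one pebble on its input can map $\mathtt{a}^n$ to $\#\mathtt{a}\#\mathtt{a}^2\#\cdots\#\mathtt{a}^n\#$. The input has $\gamma=1$ and $b \le 2$. In the output, the substrings $\#\mathtt{a}^j\#$ with odd $j$ occur once each and do not overlap, so both measures are in $\Omega(n)$.

\section{Conclusions}

We proved that no finite-state transformation can increase the smallest attractor or the smallest macro scheme of a string by more than a constant factor, and that edits and block operations add only a linear term. In particular, two strings that are finite-state recodings of each other have the same $\gamma$ and the same $b$ up to constant factors.

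The theorem also yields lower bounds for transducers. Fibonacci words have $b \in O(1)$~\cite{Navarro21}, while the Thue--Morse word of length $2^j$ has $b \in \Theta(j)$~\cite{BannaiFIKMN21}. So obtaining this Thue--Morse word as an $(M,k)$-image of any Fibonacci word requires $q^2+qk \in \Omega(j)$, even if $M$ is designed for this one value of $j$.

We have not determined the optimal dependence on $q$ for macro schemes under two-way transducers; it lies between $q$ and $q^2$. Nor do we know whether the term $qk$ in Theorem~\ref{thm:main} can be replaced by $k$.

\end{document}
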